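\documentclass[12pt]{article}
\usepackage[a4paper, margin=2.3cm]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}

\title{An inverse theorem for ordinary lines and flats}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that if a proportion $1/K$ of the pairs of an $n$-point set in $\R^d$ fail to span an ordinary line, then $n/K^{O(1)}$ of the points either lie in a $3$-flat or are the central projection of a set of vectors with doubling constant $K^{O(1)}$.
The points are not assumed to lie on any variety, and the bounds do not depend on $d$.
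The same holds for ordinary $k$-flats with $k\geq 2$, where the first alternative is a $(k+1)$-flat, and there both alternatives are necessary.
As a consequence, if $o(n)$ points of a set in $\R^3$ lie on any plane or sphere, then almost every triple spans an ordinary circle.
The proof combines the Guth--Katz incidence bounds with a polynomial partition in four dimensions and Terracini's lemma.
\end{abstract}

\section{Introduction}

A line is \emph{ordinary} for a finite set if it passes through exactly two of its points.
By the Sylvester--Gallai theorem, every non-collinear finite set in $\R^2$ has one.
Green and Tao \cite{GT} described the planar sets that have few: if $n$ points span $O(n)$ ordinary lines, then all but $O(1)$ of them lie on a cubic curve.
Away from the plane, ordinary lines are much more common.
De Zeeuw \cite{DZ} proved the following, in response to a question of Basit, Dvir, Saraf, and Wolf \cite{BDSW}.

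\begin{theorem}[De Zeeuw]\label{thm:dz}
Let $\alpha<1$. Any $n$ points in $\R^3$, no more than $\alpha n$ of them coplanar, span at least $c_\alpha n^2$ ordinary lines, where $c_\alpha>0$ depends only on $\alpha$.
\end{theorem}

Kroeker and Lund \cite{KL} recently extended this to $\C^3$, with $c_\alpha=\min\{1/40,(1-\alpha)/2\}$.
A set that is far from planar can therefore miss the maximum $\binom n2$ by at most a constant factor.
The counterpart of the Green--Tao theorem would be a description of the sets that do miss it by a constant factor.

Suppose that a proportion $1/K$ of the pairs are not ordinary.
The fractional Sylvester--Gallai theorems \cite{BDWY,DSW} place a large subset in a flat of dimension $O(K)$, but do not say what the subset looks like.
Structural results are known when the points are assumed to lie on a variety of bounded degree.
Elekes and Szab\'o \cite{ES} treated collinear triples on plane curves, Raz, Sharir, and de Zeeuw \cite{RSZ} coplanar quadruples on space curves, and Bays, Dobrowolski, and Zou \cite{BDZ} collinear triples on cubic surfaces with smooth components.
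There are also analogues of the Green--Tao theorem for planes and hyperplanes \cite{Ba,LS}, which apply when the number of ordinary ones is close to the minimum.

Two kinds of examples have to be accounted for.
One is a finite group on a curve, which lies in a flat of small dimension.
The other is the grid $\{1,\dots,m\}^d$, in which a positive proportion of the pairs have their midpoint in the set, together with its projective images.
We prove that every example has a large part that is low-dimensional or grid-like.

Call a $k$-flat \emph{ordinary} for $P$ if it contains exactly $k+1$ points of $P$ and is spanned by them.
A \emph{lift} of $P\subset\R^d$ is a set $\{\lambda_p\cdot(p,1):p\in P\}\subset\R^{d+1}$, where the $\lambda_p$ are nonzero reals.

\begin{theorem}\label{thm:main}
For every $k\geq1$ there is a $C=C(k)$ with the following property.
Let $K\geq2$, and let $P$ be a set of $n$ points in $\R^d$ that spans at most $(1-1/K)\binom n{k+1}$ ordinary $k$-flats.
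Then there is a subset $P'\subset P$ with $|P'|\geq n/K^C$ such that
\begin{itemize}
\item[(a)] $P'$ lies in a flat of dimension at most $\max\{3,k+1\}$, or
\item[(b)] $P'$ has a lift $A$ with $|A+A|\leq K^C|A|$.
\end{itemize}
\end{theorem}

For fixed $K$, Freiman's theorem (see \cite{TV}) makes the set $A$ in (b) a dense subset of a generalized arithmetic progression of bounded rank.
So $P'$ is a projective image of a dense subset of an integer box.

For $k\geq2$ neither alternative can be omitted and the dimension in (a) is optimal; see Section~\ref{sec:sharp}.
For $k=1$ we expect that a plane should suffice in (a), but we have not proved this.
Thus the theorem gives information about ordinary lines from dimension four onwards.
It does have a consequence in $\R^3$, for circles.
A circle is \emph{ordinary} if it contains exactly three points of the set.
A planar set can have as few as $O(n^2)$ ordinary circles while having only boundedly many points on each line or circle \cite{LMMSSZ}.
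In space, the analogue of Theorem~\ref{thm:dz} holds with a constant that tends to the largest possible one.

\begin{theorem}\label{thm:circles}
There are constants $c,C>0$ such that any $n$ points in $\R^3$, with at most $\alpha n$ on each plane or sphere, span at least $(1-C\alpha^c)\binom n3$ ordinary circles.
\end{theorem}

Here $\alpha$ may depend on $n$.
If no plane or sphere contains more than $n^{1-\varepsilon}$ of the points, for example, then only $O(n^{3-c\varepsilon})$ circles pass through four or more of them.

Section~\ref{sec:tools} collects our tools.
We prove Theorem~\ref{thm:main} in Section~\ref{sec:proof} and Theorem~\ref{thm:circles} in Section~\ref{sec:circles}.
Section~\ref{sec:discussion} contains examples, a further corollary, and two conjectures.

\section{Incidences and spanned flats}\label{sec:tools}

We work in real projective space $\PP^d$, and we use the same letter for a point and for a fixed vector representing it.
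Points are \emph{independent} if their vectors are.
A bound on the number of points in any $k$-flat is meant to include flats of smaller dimension.
Implicit constants depend at most on $k$.

A generic projection to $\PP^e$ preserves the independence of every independent subset of size at most $e+1$ of a given finite set.
In particular, the following theorem \cite{ST} holds in any dimension.

\begin{theorem}[Szemer\'edi--Trotter]\label{thm:st}
Between $M$ points and $N$ lines there are $O(M^{2/3}N^{2/3}+M+N)$ incidences.
For $t\geq2$, there are $O(M^2/t^3+M/t)$ lines containing at least $t$ of $M$ given points, and $O(N^2/t^3+N/t)$ points lying on at least $t$ of $N$ given lines.
\end{theorem}

The next statement combines Theorems 2.10 and 4.5 of \cite{GK}.
A \emph{regulus} is a smooth doubly ruled quadric surface.

\begin{theorem}[Guth--Katz]\label{thm:gk}
Consider at most $L$ lines in $\R^3$.
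If no plane or regulus contains more than $L^{1/2}$ of them, then $O(L^{3/2})$ points lie on two or more of the lines.
If no plane contains more than $B$ of them and $r\geq3$, then $O(L^{3/2}r^{-2}+LBr^{-3}+Lr^{-1})$ points lie on $r$ or more of the lines.
\end{theorem}

We use the following case of Guth's partitioning theorem \cite{Gu}, where $Z(f)$ is the zero set of~$f$.

\begin{theorem}[Guth]\label{thm:guth}
Given $N$ lines in $\R^4$ and $D\geq1$, there is a nonzero polynomial $f$ of degree at most $D$ such that each connected component of $\R^4\setminus Z(f)$ meets $O(ND^{-3})$ of the lines.
\end{theorem}

Our only additive tool for Theorem~\ref{thm:main} is the Balog--Szemer\'edi--Gowers theorem, combined with the Pl\"unnecke--Ruzsa inequalities; see \cite[Chapters 2 and 6]{TV}.

\begin{theorem}[Balog--Szemer\'edi--Gowers]\label{thm:bsg}
Let $L\geq2$, and let $A_1,A_2$ be subsets of an abelian group, each of size at most $n$.
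Suppose that at least $n^2/L$ pairs in $A_1\times A_2$ have their sum in a fixed set of size at most $Ln$.
Then some $A\subset A_1$ satisfies $|A|\geq n/L^{O(1)}$ and $|A+A|\leq L^{O(1)}|A|$.
\end{theorem}

We also need to know that a typical spanned flat contains few points.
This is a variant of Beck's theorem \cite{Be}, which we prove in order to have polynomial bounds.

\begin{lemma}\label{lem:beck}
For every $k\geq0$ there is a $b_k\geq1$ such that the following holds for $0<\theta\leq1/2$.
If $P\subset\PP^d$ has $n$ points, with at most $\theta^{b_k}n$ in any $k$-flat, then all but at most $\theta n^{k+1}$ of the tuples in $P^{k+1}$ span a $k$-flat containing at most $\theta^{-b_k}$ points of $P$.
\end{lemma}
\begin{proof}
We can take $b_0=1$.
Let $k\geq1$ and $\varepsilon=\theta^{b_k}$, with $b_k$ large, and set $R=(4/\theta)^{b_{k-1}}$.
By induction, after discarding at most $\theta n^{k+1}/2$ tuples $(x_0,\dots,x_k)$, both $(x_0,\dots,x_{k-2},x_{k-1})$ and $(x_0,\dots,x_{k-2},x_k)$ span $(k-1)$-flats with at most $R$ points.

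Fix $x_0,\dots,x_{k-2}$, and let $F$ be their span, which is empty if $k=1$.
Project $P\setminus F$ from $F$, and let the \emph{weight} of an image point be its number of preimages.
In the tuples that remain, the images of $x_{k-1}$ and $x_k$ have weight at most $R$.
These two images coincide for at most $Rn\leq R\varepsilon n^2$ pairs $(x_{k-1},x_k)$.
Otherwise they span a line, which contains at most $\varepsilon n$ image points.

Let $s\geq2$ and $R'\geq R$.
Summing Theorem~\ref{thm:st} over dyadic ranges shows that the line has at least $s$ image points for $O(R^2(1/s+\varepsilon)n^2)$ pairs.
Next, suppose that it has fewer than $s$ image points, one of which has weight greater than $R'$.
There are at most $n/R'$ choices for that point and $n$ for $x_{k-1}$.
These determine the line, and leave at most $sR$ choices for $x_k$.

Take $s$ to be a large constant multiple of $R^2/\theta$, then $R'$ a large constant multiple of $sR/\theta$, and finally $b_k$ sufficiently large.
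The three cases together then account for at most $\theta n^2/2$ pairs.
For any other pair, the tuple spans a $k$-flat with at most $R+sR'\leq\theta^{-b_k}$ points.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Crossings}

Four coplanar points, no three collinear, satisfy a relation
\[\alpha_1x_1+\alpha_2x_2+\alpha_3x_3+\alpha_4x_4=0.\]
The lines $x_1x_2$ and $x_3x_4$ meet at the point $\alpha_1x_1+\alpha_2x_2$, whose position records the ratio $\alpha_1/\alpha_2$.
Suppose that each line spanned by $P$ carries only a few such points.
Then the coefficients can be absorbed into the vectors, and coplanarity becomes an additive equation.

A set with many non-ordinary planes has about $n^2$ spanned lines and about $n^3$ of these intersecting pairs, which is exactly as many as Theorem~\ref{thm:gk} allows in three dimensions.
We gain a factor by first partitioning in four dimensions.
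Incidence bounds for lines in $\R^4$ were proved by partitioning in \cite{GZ,SS}, but they limit the number of lines in a hypersurface far more strictly than we can.
We use instead the fact that our lines join points of a single set.

A \emph{spanned line} is a line with at least two points of $P$, and the \emph{richness} of a point of $\PP^d$ is the number of spanned lines through it.
A \emph{crossing} is an ordered pair $(\ell,m)$ of distinct spanned lines that meet.
We refer to $\ell\cap m$ as its point.

\begin{proposition}\label{prop:crossings}
Let $Q\geq1$, and let $P\subset\PP^d$ have at most $n$ points, with at most $n/Q$ in any $3$-flat.
Let $G$ be a set of crossings that span distinct planes.
Then $O(Q^{-1/40}n^3)$ crossings of $G$ have a point of richness less than $n/Q$.
\end{proposition}

We fix some notation for the proof.
By a generic projection (or an embedding) and a choice of affine chart, we may assume that $d=4$, and that $P$ and the points of the crossings lie in $\R^4$.
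This changes neither the hypotheses nor the richness of those points.

For each $r\in\{2,4,8,\dots\}$ with $r<n/Q$, let $G_r$ consist of the crossings in $G$ whose point has richness in $[r,2r)$.
Set
\[q_2=Q\qquad\text{and}\qquad q_r=n/r\quad\text{for }r\geq4,\]
so that $Q\leq q_r\leq n/r$ in all cases.
We will repeatedly use two observations.
\begin{itemize}
\item[(O1)] A line belongs to at most $n$ crossings of $G$, and to at most $n/Q$ that lie in a given $3$-flat.
This is because their planes are distinct, and each contains a point of $P$ off the line.
\item[(O2)] Suppose that at most $t$ points are marked on each of $L$ spanned lines.
Then at most $2Ltr$ crossings of $G_r$ involve one of these lines and occur at one of its marked points.
\end{itemize}

\subsection{Crossings inside a cell}

\begin{lemma}\label{lem:cell}
Let $\cL$ be a set of $L$ spanned lines.
Let $G'$ be the set of crossings in $G_r$ such that all spanned lines through the point of the crossing belong to $\cL$.
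Then
\[|G'|=O(L^{3/2}+Ln/q_r).\]
\end{lemma}
\begin{proof}
Project generically to $\PP^3$, and choose an affine chart containing the images of $P$ and of the points of the crossings.
Skew spanned lines remain skew, the points of the crossings keep their richness, and the planes of the crossings remain distinct.

By a \emph{surface} we mean a plane if $r\geq4$, and a plane or regulus if $r=2$.
Set $B=rL^{1/2}/2$.
As long as some surface contains more than $B$ of the remaining lines of $\cL$, record it and remove those lines.
This yields a list $S_1,\dots,S_s$ with $s\leq2L^{1/2}/r$.

If the point of a crossing in $G'$ is on none of the $S_i$, then at least $r$ of the remaining lines pass through it.
By Theorem~\ref{thm:gk} there are $O(L^{3/2}r^{-2}+Lr^{-1})$ such points.
Each is the point of $O(r^2)$ crossings, which gives $O(L^{3/2}+Lr)$ crossings, and $r\leq n/q_r$.

For any other crossing $(\ell,m)\in G'$, let $S$ be the first surface in the list containing its point.
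A line meets the listed surfaces that do not contain it in at most $2s$ points.
By (O2), there are $O(Lsr)=O(L^{3/2})$ crossings for which $\ell$ or $m$ is not contained in $S$.
There are at most $s$ crossings for which $S$ is a plane containing both lines.

This leaves the case that $r=2$ and $S$ is a regulus with $\ell$ and $m$ in opposite rulings.
Then $S$ is also the first listed surface containing $\ell$, so it is determined by $\ell$.
At most $2s$ lines $\ell$ are the only line of $\cL$ in their ruling, and they give at most $2sL=O(L^{3/2})$ crossings.
For every other $\ell$, fix a second line $\ell'\in\cL$ in the same ruling.
The lines $\ell$ and $\ell'$ are skew and $m$ meets both, and the same was true before the projection.
So $m$ lies in the $3$-flat of $\PP^4$ spanned by $\ell$ and $\ell'$.
By (O1) there are at most $Ln/Q=Ln/q_2$ such crossings.
\end{proof}

\subsection{Spanned lines in a hypersurface}

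Let $g$ be a real homogeneous polynomial in five variables.
We say that a line $\ell\subset\PP^4$ is \emph{torsal} for $g$ if $\ell\subset Z(g)$ and the gradients $\nabla g(x)$, $x\in\ell$, span a space of dimension exactly one.
In other words, $Z(g)$ has the same tangent hyperplane at all points of $\ell$ where $\nabla g\neq 0$, and there are at most $\deg g$ other points on $\ell$.
The following lemma is where we use that our lines are spanned by~$P$.
Its first step is a quantitative form of the passage to weak general position in \cite{BDZ}.

\begin{lemma}\label{lem:torsal}
Let $D\geq1$ be an integer with $D^9\leq n$, let $P\subset\PP^4$ have at most $n$ points, and let $f$ be a nonzero real homogeneous polynomial of degree at most $D$.
There is a set $\cF$ of real homogeneous polynomials, whose degrees sum to $O(D^{18})$, such that all but $O(n^2/D)$ of the spanned lines in $Z(f)$ are torsal for some member of $\cF$.
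\end{lemma}
\begin{proof}
We divide most of $P$ into classes.
Start with $R=P$.
While $|R|>n/D$, choose an irreducible complex projective variety $X\subset\PP^4(\C)$ that maximizes
\[\frac{|R\cap X|}{D^{2\dim X}\deg X},\]
set $P_X=R\cap X$, and remove $P_X$ from $R$.
Comparison with the whole space shows that the maximum exceeds $n/D^9\geq1$.
Hence $\dim X\geq1$, and there are at most $D^9$ classes.
We discard the $O(n^2/D)$ pairs of points that involve a point in no class.

Let $h$ be a homogeneous polynomial of degree at most $D$ that does not vanish on $X$.
By B\'ezout's theorem, the components of $X\cap Z(h)$ have dimension $\dim X-1$, and their degrees sum to at most $D\deg X$.
By maximality, $h$ vanishes on at most $|P_X|/D$ points of $P_X$.

Now take two classes $P_X,P_Y$, possibly equal.
Write $\hat X,\hat Y\subset\C^5$ for the cones over $X,Y$, and let $J$ be the Zariski closure of $\hat X+\hat Y$, which is irreducible.
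We claim the following.
\begin{itemize}
\item[$(*)$] If a homogeneous polynomial $g$ of degree at most $D$ does not vanish on $J$, then it vanishes on the line $xy$ for at most $2|P_X||P_Y|/D$ pairs of distinct points $x\in P_X$, $y\in P_Y$.
\end{itemize}
Indeed, expand $g(sx+ty)$ in $s$ and $t$.
Some coefficient $h(x,y)$ does not vanish on $X\times Y$, so we can choose $y_0\in Y$ such that $h(\cdot,y_0)$ does not vanish on $X$.
For all but $|P_X|/D$ points $x\in P_X$ we have $h(x,y_0)\neq0$, and then $h(x,\cdot)$ vanishes on at most $|P_Y|/D$ points of $P_Y$.
This proves~$(*)$.

Put in $\cF$ all nonzero partial derivatives of $f$ of all orders, including $f$ itself.
Their degrees sum to $O(D^6)$.
We treat the pairs of classes in three cases.

\bigskip{\bf Case 1: $f$ does not vanish on $J$.}
We discard the pairs in $P_X\times P_Y$ that span a line in $Z(f)$.
By $(*)$ they form a proportion at most $2/D$.

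\bigskip{\bf Case 2: $X\cup Y$ lies in a hyperplane.}
Then a nonzero real linear form vanishes on $P_X\cup P_Y$, and every line joining these classes is torsal for it.
We add this form to $\cF$.
In total at most $D^{18}$ forms are added.

\bigskip{\bf Case 3: $f$ vanishes on $J$, and $X\cup Y$ spans the space.}
We first check that $\dim J\geq4$.
Suppose not.
For generic $y\in\hat Y$, the variety $X$ is not a line through $y$, so the closure of $\hat X+\C y$ has dimension at least three and must equal $J$.
Thus $J$ is invariant under translation by $\C y$.
Likewise it is invariant under translation by $\C x$ for generic $x\in\hat X$.
These vectors span $\C^5$, so $J=\C^5$, a contradiction.

Let $g$ be a nonzero partial derivative of $f$, of the highest possible order, that vanishes on $J$.
It is not constant, and some first partial derivative of $g$ does not vanish on $J$.
By $(*)$, after discarding a proportion at most $2/D$ of the pairs, $\nabla g$ is not identically zero on the line $xy$.

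For generic $(x,y)\in\hat X\times\hat Y$, the space $T_x\hat X+T_y\hat Y$ has dimension $\dim J\geq4$.
This is Terracini's lemma, that is, generic smoothness of the addition map $\hat X\times\hat Y\to J$.
Differentiating the identity $g(sx+ty)=0$ along $\hat X$ and $\hat Y$ shows that $\nabla g(sx+ty)$ annihilates this space whenever $st\neq0$.
Therefore
\[\nabla g(sx+ty)\wedge\nabla g(s'x+t'y)=0\]
for generic $x,y,s,t,s',t'$.
Being a polynomial identity, this holds for all $x\in\hat X$, $y\in\hat Y$ and all scalars.
So every remaining pair spans a line that is torsal for $g$.

\bigskip
We have discarded $O(n^2/D)$ pairs in total, and every line in $Z(f)$ spanned by one of the other pairs is torsal for a member of $\cF$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:crossings}}

For each $r$ set $D_r=\lfloor q_r^{1/20}\rfloor$.
Apply Theorem~\ref{thm:guth} to the spanned lines with $D=D_r$, and let $f_r$ be the homogenization of the resulting polynomial.
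Let $\cF_r$ be the set given by Lemma~\ref{lem:torsal} for $f_r$.

If a spanned line $\ell$ is torsal for a member of some $\cF_r$, choose such a polynomial $g_\ell$, with $q_r$ as small as possible.
Let $H_\ell$ be the tangent hyperplane of $Z(g_\ell)$ along $\ell$.
Delete from $G$ all crossings $(\ell,m)$ with $m\subset H_\ell$.
As $H_\ell$ is a $3$-flat containing $\ell$, (O1) shows that we delete at most $n^3/Q$ crossings.
Having a single hyperplane for each line, for all $r$ at once, is what prevents the loss of a logarithm.

We now fix $r$ and count the crossings left in $G_r$.
First consider those whose point is not on $Z(f_r)$.
Let $L_i$ be the number of spanned lines meeting the $i$th component of $\R^4\setminus Z(f_r)$.
We have $L_i=O(n^2D_r^{-3})$, and $\sum_i L_i\leq(D_r+1)n^2$ because a line meets at most $D_r+1$ components.
By Lemma~\ref{lem:cell}, the number of these crossings is
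\[O\Big(\sum_i\big(L_i^{3/2}+L_in/q_r\big)\Big)=O\big(n^3D_r^{-1/2}+n^3D_r/q_r\big)=O\big(n^3q_r^{-1/40}\big).\]

Next consider a crossing $(\ell,m)$ whose point $w$ is on $Z(f_r)$.
If $\ell\not\subset Z(f_r)$, then $w$ is one of at most $D_r$ points on $\ell$, and (O2) gives $O(n^3D_r/q_r)$ such crossings.
If $\ell$ is one of the exceptional lines of Lemma~\ref{lem:torsal}, then (O1) gives $O(n^3/D_r)$ crossings.

Otherwise $g_\ell$ is defined, and it belongs to the union $\cF^*$ of the sets $\cF_s$ with $q_s\leq q_r$.
Apart from $q_2$, the numbers $q_s$ form a geometric progression, so the degrees in $\cF^*$ sum to $O(q_r^{9/10})$.
If we had both $\nabla g_\ell(w)\neq0$ and $m\subset Z(g_\ell)$, then $m$ would lie in the tangent hyperplane $H_\ell$, and the crossing would have been deleted.
So there are two possibilities.
Either $w$ is one of the at most $D_r$ zeros of $\nabla g_\ell$ on $\ell$, or $w$ is one of the $O(q_r^{9/10})$ zeros on $m$ of the members of $\cF^*$ that do not vanish on $m$.
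By (O2) there are $O(n^2q_r^{9/10}r)=O(n^3q_r^{-1/10})$ such crossings.

Altogether $O(n^3q_r^{-1/40})$ crossings are left in $G_r$.
Since $\sum_rq_r^{-1/40}=O(Q^{-1/40})$, the proposition follows.\qed

\bigskip
We will apply the proposition in the following form.

\begin{corollary}\label{cor:marks}
In the setting of Proposition~\ref{prop:crossings}, suppose that $n\geq2Q$.
One can mark at most $Q^4$ points on each spanned line so that all but $O(Q^{-1/40}n^3)$ of the crossings $(\ell,m)\in G$ occur at a marked point of $\ell$.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:st} there are $O(Q^3n)$ points of richness at least $n/Q$, and they have $O(Q^3n^2)$ incidences with the spanned lines.
So $O(n^2/Q)$ spanned lines contain more than $Q^4$ of these points, and by (O1) those lines belong to $O(n^3/Q)$ crossings.
On every other spanned line, mark all points of richness at least $n/Q$.
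\end{proof}

\subsection{Finishing the proof of Theorem \ref{thm:main}}

Set $Q=K^b$, where $b$ will be large in terms of $k$.
We may assume that $n\geq2Q$, since otherwise a single point satisfies (a).
We may also assume that every flat of dimension $\max\{3,k+1\}$ contains at most $n/Q$ points.
We will deduce (b).

A \emph{circuit} is a dependent tuple $(x_1,\dots,x_j)$ of points of $P$ whose proper subtuples are all independent.
It satisfies a relation $\sum\alpha_ix_i=0$ with nonzero coefficients, which is unique up to a scalar.
Any $j-1$ of its points have the same span as the whole circuit.

\bigskip{\bf Step 1: Many circuits.}
We show that, for some $j$ with $4\leq j\leq\max\{4,k+2\}$, there are at least $\delta n^{j-1}$ circuits of length $j$ with distinct spans, where $\delta=K^{-O(1)}$.
The exponents in this step do not depend on $b$, provided that $b$ is large enough.

At least $n^{k+1}/(2K)$ tuples in $P^{k+1}$ fail to span an ordinary $k$-flat.
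By Lemma~\ref{lem:beck}, at least $n^{k+1}/(4K)$ of them span a $k$-flat with at most $R=K^{O(1)}$ points.
Each of these flats contains a further point, which forms a circuit together with a subtuple of length at least two.
By the pigeonhole principle there is a $j$ with $3\leq j\leq k+2$ such that at least $n^{j-1}/(2^{k+3}K)$ tuples of length $j-1$ extend to a circuit whose span has at most $R$ points.
A span arises from at most $R^{j-1}$ of these tuples, so there are $n^{j-1}/K^{O(1)}$ distinct spans.
If $j\geq4$ we are done.

If $j=3$, we pair up collinear triples with a common point, as in \cite{BDZ}.
There are $\eta n^2$ lines with at least three points, where $\eta\geq K^{-O(1)}$.
By the Cauchy--Schwarz inequality, at least $9\eta^2n^3-n^2\geq\eta^2n^3$ ordered pairs of distinct such lines meet at a point $z\in P$.
Choose two points $x_1,x_2$ of $P$ on the first line and two points $x_3,x_4$ on the second, all different from $z$.
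They form a circuit, and the triple $(z,x_1,x_3)$ determines the pair of lines.
By Lemma~\ref{lem:beck}, at least $\eta^2n^3/2$ of these triples span a plane with at most $K^{O(1)}$ points.
So the circuits span $n^3/K^{O(1)}$ distinct planes, and we can take $j=4$.

\bigskip{\bf Step 2: Few values for each ratio.}
We reduce to coplanar quadruples by projecting from points of the set, in the manner of Kelly \cite{Ke} and de Zeeuw \cite{DZ}.
Take four distinct indices $s,t,u,v$.
Consider the circuits from Step 1 that have given points in the other $j-4$ positions, and project from the span $F$ of those points.
A $3$-flat pulls back to a $(j-1)$-flat, so the image of $P\setminus F$ has at most $n/Q$ points in any $3$-flat.

The images of $x_s,x_t,x_u,x_v$ form a circuit of length four.
Hence the images of the lines $x_sx_t$ and $x_ux_v$ form a crossing, and different circuits give crossings with different planes.
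The point of the crossing is the image of $\alpha_sx_s+\alpha_tx_t$.
Given $x_s$ and $x_t$, it determines $\alpha_s/\alpha_t$.

Apply Corollary~\ref{cor:marks}, and discard the circuits whose crossing is not at a marked point.
Over all choices of the indices and of the $j-4$ fixed points, we discard $O(Q^{-1/40}n^{j-1})$ circuits.
For large $b$ this leaves at least $\delta n^{j-1}/2$.
The remaining circuits have the following property for all distinct $s,t,u,v$.
\begin{itemize}
\item[$(**)$] Once all points other than $x_u$ and $x_v$ are given, $\alpha_s/\alpha_t$ takes at most $Q^4$ values.
\end{itemize}

\bigskip{\bf Step 3: The lift.}
Fix $x_4,\dots,x_j$ so that at least $\delta n^2/2$ of the remaining circuits end in these points, and scale their relations so that $\alpha_4=1$.
The spans are distinct, so these circuits have distinct pairs $(x_1,x_2)$.

By $(**)$ there are at most $Q^4$ possible values of $\alpha_1$ for each $x_1$.
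Keep only the circuits that use the most frequent value for their $x_1$, and then do the same for $\alpha_2$ and $x_2$.
At least $\delta n^2/(2Q^8)$ circuits survive.
Their vectors $\alpha_1x_1$ form a lift $A_1$ of a subset of $P$, and so do their vectors $\alpha_2x_2$, which form a set $A_2$.
For each surviving circuit,
\[\alpha_1x_1+\alpha_2x_2=-\sum_{i\geq3}\alpha_ix_i.\]
On the right there are at most $n$ choices for $x_3$, and then by $(**)$ at most $Q^4$ choices for each coefficient.
So the sum takes at most $Q^{4j}n$ values.
Theorem~\ref{thm:bsg} now gives $A\subset A_1$ with $|A|\geq n/K^{O(1)}$ and $|A+A|\leq K^{O(1)}|A|$, which is (b).\qed

\section{Ordinary circles in space}\label{sec:circles}

The reason for the stronger conclusion in Theorem~\ref{thm:circles} is that, for points on a sphere in $\R^4$, alternative (b) implies alternative (a).

\begin{proof}[Proof of Theorem~\ref{thm:circles}]
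Map the points to the unit sphere in $\R^4$ by inverse stereographic projection, and call the image $P$.
No three points of $P$ are collinear, and at most $\alpha n$ lie in any $3$-flat.
An ordinary plane of $P$ corresponds to an ordinary circle or to a line with exactly three points.
There are $O(\alpha n^3)$ collinear triples in the original set, so it suffices to count the ordinary planes of $P$.

Suppose that there are at most $(1-1/K)\binom n3$ of them, where $K\geq2$, and set $L=K^{C(2)}$.
We will show that $\alpha\geq1/(6L^3)$, which implies the theorem.
This is clear in case (a) of Theorem~\ref{thm:main}.
In case (b) we have a lift $A\subset\R^5$ of size $a\geq n/L$ with $|A+A|\leq La$.
If $a\leq6L^2$, then $\alpha\geq1/n\geq1/(6L^3)$, so we assume that $a>6L^2$.

Let $\beta(x,y)=x_1y_1+\dots+x_4y_4-x_5y_5$, so that $\beta(x,x)=0$ for all $x\in A$.
By the Cauchy--Schwarz inequality, at least $a^3/L$ triples $(x,y,z)\in A^3$ have $x+y-z\in A$.
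For each of them,
\[0=\beta(x+y-z,x+y-z)=2\beta(x-z,y-z).\]
Fix a $z$ that occurs in at least $a^2/L$ of these triples.
By Cauchy--Schwarz again, at least $a^3/L^2$ triples $(x,y,y')\in A^3$ have $x-z$ orthogonal, with respect to $\beta$, to both $y-z$ and $y'-z$.
In at most $3a^2$ of them the vectors $y,y',z$ are not distinct.
So we can fix distinct $y,y',z$ for which there are at least $a/(2L^2)$ such vectors $x$.

Since $P$ has no three collinear points, $y-z$ and $y'-z$ are independent, and their orthogonal complement $U$ has dimension three.
All these vectors $x$ lie in $U+\R z$, so the corresponding points of $P$ lie in a $3$-flat.
Hence $\alpha n\geq a/(2L^2)\geq n/(2L^3)$.
\end{proof}

Placing $\alpha n$ of the points on a circle shows that the term $\alpha^c$ is best possible up to the value of~$c$.

\section{Discussion}\label{sec:discussion}

\subsection{Both alternatives are needed}\label{sec:sharp}

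Let $k\geq2$.
Alternative (b) by itself forces many non-ordinary flats.
Indeed, if $|A+A|\leq L|A|$, then at least $|A|^3/L$ triples $(x,y,z)\in A^3$ have $x+y-z\in A$, and no $(k+1)$-set containing three distinct such points spans an ordinary $k$-flat.
The grid $\{1,\dots,m\}^{k+2}$ satisfies (b) and has only $n/m$ points in any $(k+1)$-flat, so (b) cannot be omitted.
For $k=1$, the midpoints in $\{1,\dots,m\}^4$ show the same.

For (a), take a subgroup of order $n$ of a real elliptic normal curve in $\PP^{k+1}$, where $k+2$ points lie on a hyperplane exactly when they sum to zero (see \cite{LS}).
It spans only $O(n^k)$ ordinary $k$-flats, and it has at most $k+2$ points in any $k$-flat.
For $k\geq2$ no three of its points are collinear, so no lift of a subset contains a three-term arithmetic progression.
Ruzsa \cite{Ru} proved that a set $A$ of $a$ integers without such a progression has
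\begin{equation}\label{eq:ruzsa}
|A+A|=\Omega\big((a/r_3(a))^{1/4}\,a\big),
\end{equation}
where $r_3(a)$ is the size of the largest progression-free subset of $\{1,\dots,a\}$.
This extends to finite sets of real vectors, as they are Freiman-isomorphic to sets of integers.
Since $r_3(a)=o(a)$, alternative (b) fails for fixed $K$ and large $n$.
Thus (a) is needed, and its dimension cannot be lowered.

\subsection{No three points on a line}

Inequality \eqref{eq:ruzsa} also gives a statement in which lifts do not appear.
It applies, for instance, to points in strictly convex position.

\begin{corollary}\label{cor:nothree}
For every $k\geq2$ there is a $c>0$ such that the following holds.
If $n$ points in $\R^d$ have no three collinear and at most $\alpha n$ in any $(k+1)$-flat, then the proportion of $(k+1)$-subsets that fail to span an ordinary $k$-flat is
\[O\big(\alpha^c+\exp(-c(\log n)^c)\big).\]
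\end{corollary}
\begin{proof}
Suppose that the proportion is at least $1/K$, with $K\geq2$, and apply Theorem~\ref{thm:main}.
In case (a) we have $K^C\geq1/\alpha$.
In case (b), either $K^C\geq\sqrt n$, or $A$ is a progression-free set of size $a\geq\sqrt n$.
In the latter case we combine \eqref{eq:ruzsa} with the bound $r_3(a)\leq a\exp(-(\log a)^{\Omega(1)})$ of Kelley and Meka \cite{KM}.
\end{proof}

The second term cannot be replaced by a negative power of $n$.
Following Behrend \cite{Beh}, let $m=2^e$ and take the points of $\{1,\dots,m\}^e$ on a most popular sphere about the origin.
This set has no three points collinear, at most $m^3=n^{o(1)}$ points in any $3$-flat, and doubling constant $\exp(O(\sqrt{\log n}))$.
So a proportion $\exp(-O(\sqrt{\log n}))$ of its triples fail to span an ordinary plane.
A generic projection puts the example in $\R^4$.

\subsection{Two remaining cases}

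We treated collinear triples by turning them into coplanar quadruples, and this costs one dimension.
In $\R^3$ a partition of degree $D$ has about $D^3$ cells, each meeting about $n^2/D^2$ lines, so Lemma~\ref{lem:cell} gives back $O(n^3)$ with no gain.
The elliptic quartic shows that no argument using only the quadruples can do better.
Even so, we know of no example that needs a $3$-flat when $k=1$.

\begin{conjecture}
For $k=1$, Theorem~\ref{thm:main} holds with a plane in place of the flat in (a).
\end{conjecture}

Our proof needs the real field only for Theorems~\ref{thm:gk} and~\ref{thm:guth}, since the Szemer\'edi--Trotter theorem holds over $\C$ (see \cite{Le} for a proof in any field of characteristic zero).
A complex version of Proposition~\ref{prop:crossings} would therefore give the following.

\begin{conjecture}
Theorem~\ref{thm:main} holds in $\C^d$, with complex scalars in the lift.
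\end{conjecture}

\end{document}
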